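\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\DSP}{\mathsf{DSPACE}(n)}
\newcommand*{\NSP}{\mathsf{NSPACE}(n)}
\newcommand*{\XSP}{{\oplus}\mathsf{SPACE}(n)}
\newcommand*{\XL}{{\oplus}\mathsf{L}}
\newcommand*{\cc}[1]{\mathsf{#1}}
\newcommand*{\acc}{\mathrm{acc}}
\newcommand*{\rej}{\mathrm{rej}}
\newcommand*{\calB}{\mathcal{B}}

\title{Consensus Game Acceptors and Deterministic Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a consensus game acceptor, two players read correlated private words and must take the same admissible decision. Berwanger and van den Bogaard, who introduced the model, stated that it captures the context-sensitive languages. We prove that it captures exactly the \emph{deterministic} context-sensitive languages. Their statement, whose proof has a gap, is therefore equivalent to a positive answer to Kuroda's LBA problem.

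Information sets of size two already give the model its full power, whereas every additional observation letter yields new languages. We also classify all variants with one binary decision per player, for any number of players, into six cases. The context-sensitive languages are obtained when some plays tolerate disagreement in one direction.
\end{abstract}

\maketitle

\section{Introduction}

Games provide exact descriptions of many complexity classes. This is so for alternation~\cite{CKS81}, where two opponents have perfect information, and for the team games of Peterson and Reif~\cite{PR79}, where information is private. Berwanger and van den Bogaard~\cite{BB} isolated a particularly small model of the second kind. In a \emph{consensus game acceptor}, a path is chosen in a finite graph, two players each see their own labelling of it, and each announces one bit. They win if the bits are equal and admissible at the end of the path. A game characterises a language if winning obliges the first player to decide membership in it.

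The main theorem of~\cite{BB} asserts that every context-sensitive language is characterised in this way and that, conversely, every solvable game can be won by a nondeterministic linear-bounded automaton. Iterated length-preserving transductions do capture the context-sensitive languages~\cite{LST98}. However, the constraints of a consensus game propagate in both directions, so the model performs symmetric computation in the sense of Lewis and Papadimitriou~\cite{LP82}. The encoding of nondeterministic computations in~\cite{BB} does not account for this, as we show by an example in Section~\ref{sec:languages}.

Our first result determines the power of the model (Theorem~\ref{thm:main}): consensus games characterise exactly the \emph{deterministic} context-sensitive languages. The upper bound improves the one of~\cite{BB} from nondeterministic to deterministic linear space, by means of Reingold's theorem~\cite{Reingold08}. The matching lower bound holds for games with a unique winning strategy in which no player ever considers more than two plays possible; two is the least possible number. We also determine which equivalences arise as common-knowledge relations. It follows that the original assertion holds if, and only if, $\DSP=\NSP$. This is the first LBA problem of Kuroda~\cite{Kuroda64}, which we do not settle.

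Our second result is that, unlike the information sets, the observation alphabet cannot be bounded. For every $k$, some language is characterised with $k+1$ letters but not with $k$ (Theorem~\ref{thm:hierarchy}).

Thirdly, we take up the objective set in the conclusion of~\cite{BB}, to classify games by the complexity of the strategies they require. We do so completely for games with one binary decision per player, according to the available admissibility conditions and for any number of players (Theorem~\ref{thm:classification}). Trivial cases aside, the characterised languages form one of the classes
\[
\cc{REG},\quad \DSP,\quad \NSP,\quad \XSP,\quad \cc{E},\quad \cc{NE}\cap\cc{coNE}.
\]
In particular, one additional kind of final state turns the model of~\cite{BB} into an exact acceptor for the context-sensitive languages.

Several of our tools come from earlier work. Touring the configuration tree of a deterministic machine is the method by which Lange, McKenzie, and Tapp~\cite{LMT00} make space-bounded computation reversible; see also Cook and McKenzie~\cite{CM87}. The alphabet hierarchy uses the padding method familiar from tape-alphabet hierarchies for Turing machines~\cite{Seiferas77}. The six cases mirror the refinement of Schaefer's theorem~\cite{Schaefer78} by Allender, Bauland, Immerman, Schnoor, and Vollmer~\cite{ABISV09}, on which our upper bounds rely. For constraint systems presented by synchronous automata, Cuvelier and Morvan~\cite{CM26} recently determined, over all finite domains, when satisfiability is decidable and when regular solutions always suffice. Their dichotomy corresponds to the border between our regular case and the other five; our concern is the exact complexity of solutions beyond this border. Finally, Carayol and Meyer~\cite{CM06} describe the deterministic context-sensitive languages by rational graphs subject to a determinism condition. No such condition is imposed on consensus games.

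\section{Preliminaries}

Languages consist of nonempty words. The context-sensitive languages are those in $\NSP$, and the deterministic context-sensitive languages, accepted by deterministic linear-bounded automata, are those in $\DSP$. We use Reingold's theorem~\cite{Reingold08}: connectivity between two vertices of an undirected graph with $N$ vertices can be decided deterministically in space $O(\log N)$.

A tuple of words of equal length is identified with a word over the product alphabet. A relation consisting of such tuples is \emph{synchronous} if it is regular under this identification, and a function is synchronous if its graph is. Examples are the lexicographic order, the increment of a numeral of fixed length, and one step of a machine on a bounded tape. Any relation defined from synchronous ones by a first-order formula, with variables ranging over words of a common length, is effectively synchronous. This is because regular languages are closed under Boolean operations, projections, and inverse projections.

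\subsection{Consensus game acceptors}

We recall the model of~\cite{BB}. A game $G$ consists of a finite directed graph $(V,E)$, an initial state $v_0$ without predecessors, two observation functions $\beta^1,\beta^2$, and a nonempty set $\Omega(z)\subseteq\{0,1\}$ of admissible decisions for each final state $z$, that is, each state without successors. A \emph{play} of length $n\ge1$ is a path $v_0v_1\dots v_nz$ ending at a final state. In this play, Player~$i$ observes the word $\beta^i(v_1)\dots\beta^i(v_n)$ over the \emph{observation alphabet} $\Gamma$. The plays that yield a given observation for a player form an \emph{information set}. We speak of a game \emph{with $k$ letters} if $|\Gamma|\le k$; the initial and final states contribute no letter.

A \emph{strategy} is a pair $s=(s^1,s^2)$ of functions $\Gamma^+\to\{0,1\}$. It is \emph{winning} if $s^1(u)=s^2(v)\in\Omega(z)$ for every play with observations $(u,v)$ and final state $z$. We identify strategies that differ only on words which the respective player never observes. A game is \emph{solvable} if it has a winning strategy.

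We will specify games by lists of rules. A \emph{rule} is a pair $(R,\Omega)$ of a synchronous relation $R\subseteq(\Gamma\times\Gamma)^+$ and a set of admissible decisions. Every game has one rule for each final state, which collects the observations on the plays ending there. The converse holds in the following form, a variant of \cite[Lemma~9]{BB}.

\begin{lemma}\label{lem:rules}
From finitely many rules $(R_j,\Omega_j)$ we can construct a game that has exactly one play for each $j$ and each $(u,v)\in R_j$, with observations $(u,v)$ and admissible decisions $\Omega_j$, and no other plays.
\end{lemma}

\begin{proof}
Take a deterministic automaton for $R_j$ with initial state $q_j$ and transition function $\delta_j$. For each of its states $q$ and each $c\in\Gamma\times\Gamma$, create a game state $(j,c,q)$ with observations $c$. Include the transitions $v_0\to(j,c,\delta_j(q_j,c))$ and $(j,c,q)\to(j,c',\delta_j(q,c'))$. If $q$ is accepting, also connect $(j,c,q)$ to a final state $z_j$ with admissible decisions $\Omega_j$. Remove the states that lie on no path from $v_0$ to any $z_j$. The plays then correspond bijectively to accepting runs on nonempty words.
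\end{proof}

\subsection{Strategies and knowledge}

Let $R$ be the set of all observation pairs of a game, and let $\tau:=RR^{-1}$. Thus $\tau$ relates $u$ and $u'$ if $(u,v),(u',v)\in R$ for some $v$. This relation is symmetric. Its reflexive and transitive closure $\tau^*$ is an equivalence on $\Gamma^+$, which we call the \emph{common-knowledge relation}.

Let $L_\acc$ and $L_\rej$ be the sets of observations of Player~1 in plays with admissible decisions $\{1\}$ and $\{0\}$, respectively. We write $\tau^*L_\acc$ for the union of the $\tau^*$-classes that meet $L_\acc$. The next fact is essentially contained in \cite[Section~5]{BB}.

\begin{lemma}\label{lem:winning}
A function $s^1:\Gamma^+\to\{0,1\}$ is the first component of a winning strategy if, and only if, it is constant on each $\tau^*$-class, equal to $1$ on $L_\acc$, and equal to $0$ on $L_\rej$. The second component is then determined.
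\end{lemma}

\begin{proof}
A winning strategy satisfies $s^1(u)=s^2(v)=s^1(u')$ whenever $(u,v)$ and $(u',v)$ belong to $R$. Hence the conditions are necessary, and $s^1$ determines $s^2$. If they hold, then $s^2(v):=s^1(u)$, for any $(u,v)\in R$, is well defined and completes a winning strategy.
\end{proof}

\section{Describing languages by games}\label{sec:languages}

Fix a terminal alphabet $\Sigma\subseteq\Gamma$. As in~\cite{BB}, a game used as an acceptor must let each player observe every word of $\Sigma^+$ in some play. Put $L(s):=\{w\in\Sigma^+\mid s^1(w)=1\}$. The game \emph{covers} $L$ if $L\subseteq L(s)$ for every winning strategy $s$, with equality for at least one. It \emph{characterises} $L$ if it is solvable and equality holds for all of them. By Lemma~\ref{lem:winning}, a solvable game covers precisely the language
\begin{equation}\label{eq:covered}
\Sigma^+\cap\tau^*L_\acc .
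\end{equation}
Exchanging the decisions $0$ and $1$ turns a game that characterises $L$ into one that characterises $\Sigma^+\setminus L$.

\subsection{The domino encoding}

The assertion that every context-sensitive language is characterised by a game \cite[Theorem~4]{BB} is derived from an encoding of domino systems \cite[Proposition~3.1]{BB}. In that encoding, either both players see the same row of dominoes, or Player~2 sees a row that fits below the row seen by Player~1. The decision~$1$ is required when both see the bottom row $\Box^n$. The game is meant to cover the words that occur as top rows of tilings ending in $\Box^n$.

Consider the dominoes $a,b,c,\Box$ and the side border $\#$. Allow all horizontal pairs, and the vertical pairs $(\#,\#)$, $(a,c)$, $(b,c)$, and $(b,\Box)$. No tiling has the one-letter top row $a$, since only $c$ fits below $a$ and nothing fits below $c$. Yet the game has plays with observations $(a,c)$, $(b,c)$, $(b,\Box)$, and $(\Box,\Box)$, so every winning strategy satisfies
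\[
s^1(a)=s^2(c)=s^1(b)=s^2(\Box)=1 .
\]
Thus the game does not cover the intended language: a chain of indistinguishable plays may move upwards as well as downwards. Corollary~\ref{cor:lba} will show that any correct encoding would solve the LBA problem.

\subsection{Uniform encoding of deterministic computations}

We replace tilings by orbits of a synchronous permutation. The construction applies the tree tours of~\cite{CM87,LMT00} to a clocked machine. The clock gives us control over all orbits, including those that no input reaches.

\begin{proposition}\label{prop:tours}
Let $f:\Sigma^+\to\Lambda^+$ be a length-preserving function computable in deterministic linear space. We can construct an alphabet $\Gamma\supseteq\Sigma$, a regular set $U$ with $\Sigma^+\subseteq U\subseteq\Gamma^+$, a synchronous permutation $\sigma$ of $U$, a regular set $Z\subseteq U\setminus\Sigma^+$, and a synchronous function $g:Z\to\Lambda^+$ such that:
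\begin{enumerate}[(i)]
\item every orbit of $\sigma$ contains exactly one word of $Z$;
\item if $z\in Z$ lies in the orbit of $w\in\Sigma^+$, then $g(z)=f(w)$;
\item words $w,w'\in\Sigma^+$ lie in the same orbit if, and only if, $f(w)=f(w')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By tape compression, $f$ is computed by a deterministic one-tape machine that senses the ends of its input and never leaves it. We may assume that it halts in a fixed state, with the head on the first cell and the output on the tape. Write configurations on $n$ cells as words of length $n$ over an alphabet $C$ of size $b\ge2$. Let $\mathrm{in}(w)$ be the initial configuration on input $w$, and let $\mathrm{out}(y)$ be the halting configuration with output $y$. Let $\mathrm{next}:C^+\to C^+$ perform one step on each configuration that has a successor, and fix all other words. These three functions are synchronous. A halting computation repeats no configuration, so
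\begin{equation}\label{eq:clock}
\mathrm{next}^{\,b^n-1}(\mathrm{in}(w))=\mathrm{out}(f(w))\qquad\text{for all }w\in\Sigma^n.
\end{equation}

We define a forest. Its vertices of length $n$ are the words $w\in\Sigma^n$ and the pairs $(c,t)$ with $c\in C^n$ and $0\le t<b^n$. The number $t$ is written with $n$ digits in base $b$, so that such a pair is a word of length $n$ over fresh letters. The parent function is given by
\[
p(w):=(\mathrm{in}(w),0),\qquad p(c,t):=(\mathrm{next}(c),t+1)\quad\text{for }t<b^n-1 .
\]
It is synchronous. Since the clock increases, each component is a finite tree with a single root, of the form $(c,b^n-1)$. Each $w\in\Sigma^n$ is a leaf, and by~\eqref{eq:clock} its root is $(\mathrm{out}(f(w)),b^n-1)$.

Let $U$ be the set of ordered pairs of adjacent vertices, with each edge taken in both directions. Put $\sigma(x,y):=(y,x')$, where $x'$ follows $x$ in the cyclic lexicographic order on the neighbours of $y$. This is a permutation of $U$, and its orbits correspond bijectively to the trees with at least one edge. Indeed, a single edge gives one orbit, and attaching a leaf $\ell$ to a vertex $y$ merely inserts $(y,\ell),(\ell,y)$ into the existing orbit.

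Let $Z$ consist of the pairs $(x,y)$ where $x$ is a root and $y$ is its least neighbour. To define $g(x,y)$, apply to the configuration track of $x$ a fixed letter-to-letter map $C\to\Lambda$ that sends every halting configuration $\mathrm{out}(u)$ to $u$. The objects $U,\sigma,Z,g$ are first-order definable from synchronous relations, hence synchronous.

Finally, for each $w\in\Sigma^+$, rename the pair $(w,p(w))$ to $w$. This pair is not in $Z$. The renaming is a synchronous bijection, since pairs are written with letters outside $\Sigma$. Statements (i)--(iii) now follow from the description of the roots.
\end{proof}

With such a permutation we associate the observation relation
\[
R_\sigma:=\{(u,u)\mid u\in U\}\cup\{(u,\sigma(u))\mid u\in U\}.
\]
The relation $R_\sigma R_\sigma^{-1}$ is the union of $\sigma$, $\sigma^{-1}$, and the identity on $U$. Hence the common-knowledge classes within $U$ are the orbits of $\sigma$. Moreover, every word occurs at most twice in each coordinate of $R_\sigma$.

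\section{Characterising deterministic context-sensitive languages}

We begin with the upper bound. Its uniformity in the game will be needed in Section~\ref{sec:alphabet}.

\begin{theorem}\label{thm:upper}
Given a game with state set $V$ over an alphabet $\Gamma$ of $k\ge2$ letters, and words $u,u'\in\Gamma^n$, we can decide whether $(u,u')\in\tau^*$ and whether $u\in\tau^*L_\acc$ in deterministic space $O(n\log k+|V|^2)$. In particular, every solvable game has a winning strategy implemented by deterministic linear-bounded automata.
\end{theorem}

\begin{proof}
Consider the undirected graph with vertex set $\Gamma^n$ and edge relation $\tau$. To test whether $x$ and $x'$ are adjacent, scan them in parallel. Maintain the set of pairs of states reachable from $v_0$ by two paths on which Player~1 observes the current prefixes of $x$ and $x'$, while Player~2 makes equal observations. At the end, check for a pair in which both states have a final successor. This takes space $O(|V|^2+\log n+\log k)$. Membership in $L_\acc$ and in $R$ is tested in the same way, with sets of single states.

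Run Reingold's algorithm on this graph, recomputing each entry of the adjacency matrix when it is read. As there are $k^n$ vertices, this decides $\tau^*$ within the stated bound. To decide whether $u\in\tau^*L_\acc$, try all $u'\in\Gamma^n$ in turn.

If the game is solvable, no $\tau^*$-class meets both $L_\acc$ and $L_\rej$. By Lemma~\ref{lem:winning}, the characteristic function $s^1$ of $\tau^*L_\acc$ is then part of a winning strategy. On observing $v$, Player~2 searches for a word $u$ with $(u,v)\in R$ and computes $s^1(u)$.
\end{proof}

Together with the encoding of the previous section, this gives the exact power of the model.

\begin{theorem}\label{thm:main}
For a language $L\subseteq\Sigma^+$, the following are effectively equivalent:
\begin{enumerate}[(i)]
\item $L$ is deterministic context-sensitive;
\item $L$ is characterised by a consensus game that has exactly one winning strategy and whose information sets have size at most two;
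\item $L$ is characterised by a consensus game;
\item $L$ is covered by a consensus game.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from (ii) to (iii) and from (iii) to (iv) are immediate. The one from (iv) to (i) follows from~\eqref{eq:covered} and Theorem~\ref{thm:upper}.

Assume (i). Apply Proposition~\ref{prop:tours} to the function with $f(w)=1^{|w|}$ for $w\in L$ and $f(w)=0^{|w|}$ otherwise. Partition $R_\sigma$ into three rules. For $d=0,1$, the pairs $(z,z)$ such that $z\in Z$ and $g(z)$ begins with $d$ admit only the decision $d$. All remaining pairs admit both decisions.

The game given by Lemma~\ref{lem:rules} has one play for each pair in $R_\sigma$, so its information sets have size at most two. Each orbit contains exactly one word at which a decision is prescribed. By Lemma~\ref{lem:winning}, there is therefore exactly one winning strategy. At $w\in\Sigma^+$, it chooses the first letter of $f(w)$.
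\end{proof}

The bound two in (ii) is optimal. If the information sets of one player are singletons, then $R$ or $R^{-1}$ is a partial function. In either case $\tau$ is transitive, and the language~\eqref{eq:covered} is regular.

\begin{corollary}\label{cor:lba}
Consensus games characterise all context-sensitive languages if, and only if, $\DSP=\NSP$. The same holds for covering.
\end{corollary}

The encoding controls more than a single language. It realises any partition of the terminal words that the upper bound permits.

\begin{theorem}\label{thm:knowledge}
Let $\approx$ be an equivalence on $\Sigma^+$ that relates only words of equal length. Then $\approx$ is the restriction to $\Sigma^+$ of the common-knowledge relation of a game if, and only if, it is decidable in deterministic linear space. Information sets of size two suffice.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:upper}. For the converse, let $f(w)$ be the lexicographically least word equivalent to $w$, which can be found in linear space by enumeration. By Proposition~\ref{prop:tours}(iii), the game with the single rule $(R_\sigma,\{0,1\})$ is as required.
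\end{proof}

The two hardness results that \cite{BB} derives from the domino encoding remain true, and they hold under strong restrictions.

\begin{corollary}
Among the games with two letters and information sets of size at most two, there is one whose unique winning strategy is $\cc{PSPACE}$-hard, and solvability is undecidable.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:main}(ii) to the set of true quantified Boolean formulas, which is in $\DSP$.

For the second, given a Turing machine, apply the construction in the proof of that theorem to the set of words $a^n$ such that the machine halts on empty input within $n$ steps. Then admit only the decision $0$ on the plays with observations $(a^n,a^n)$. The resulting game is solvable exactly if the machine does not halt.

In both cases, replace the letters in all rules by distinct binary blocks of a common length. The rules remain synchronous, and plays, information sets, and winning strategies correspond bijectively.
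\end{proof}

\section{Consensus and the size of the alphabet}\label{sec:alphabet}

The alphabet in Proposition~\ref{prop:tours} grows with the machine. We show that this is unavoidable, and that each single letter matters. Fix $\Sigma$ and a letter $a\in\Sigma$. For a set $X$ of positive integers, regard $a^X:=\{a^n\mid n\in X\}$ as a language over $\Sigma$, and write $NX:=\{Nn\mid n\in X\}$.

\begin{lemma}\label{lem:diagonal}
For every $K>|\Sigma|$, there is a language $a^X$ in $\DSP$ that is not covered by any game with $K$ letters.
\end{lemma}

\begin{proof}
Fix an alphabet $\Gamma\supseteq\Sigma$ of size $K$. Encode the games over $\Gamma$ by binary strings that include the adjacency matrix. Let $G_n$ be the game, if any, whose code is the binary expansion of $n$ without its leading digit. Put $n\in X$ if $G_n$ exists and $a^n\notin\tau^*L_\acc$ in $G_n$.

Since $G_n$ satisfies $|V|^2\le\log_2 n$, Theorem~\ref{thm:upper} shows that $a^X\in\DSP$. Up to renaming, every game with $K$ letters is some $G_n$. If it covers a language, then by~\eqref{eq:covered} this language differs from $a^X$ at $a^n$.
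\end{proof}

The next lemma trades letters against length. At the same time, it combines two covering games into a characterising one.

\begin{lemma}\label{lem:recode}
Suppose that $a^X$ and its complement in $\Sigma^+$ are covered by games with $k$ letters. If $p,q,m$ are positive integers with $2k^p+|\Sigma|^q\le m^q$, then the language $\{a^{qn}\mid pn\in X\}$ is characterised by a game with $m$ letters.
\end{lemma}

\begin{proof}
Let $G_1$ and $G_0$ be the two covering games, in this order, with alphabets $\Gamma_1$ and $\Gamma_0$. Let $\Delta\supseteq\Sigma$ have $m$ letters. By the assumed inequality, there are injections $d_j:\Gamma_j^p\to\Delta^q\setminus\Sigma^q$, for $j=0,1$, with disjoint images. Let $c_j$ agree with $d_j$, except that $c_j(a^p):=a^q$. Extend these maps blockwise to words of length divisible by $p$.

The new game has three parts. The first contains the pair $(c_1(u),d_1(v))$ for each play of $G_1$ with observations $(u,v)$ of length divisible by $p$, and it keeps the admissible decisions. The second is obtained likewise from $G_0$, $c_0$, and $d_0$, with the decisions $0$ and $1$ exchanged. The third contains the pairs $(w,w)$ for $w\in\Sigma^+$; it admits both decisions if $w\in(a^q)^+$, and only $0$ otherwise. Block codes preserve regularity, so all parts are given by rules. The only observations shared between parts are the words $a^{qn}$ for Player~1.

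Choose winning strategies $s_1,s_0$ in $G_1,G_0$ whose languages are $a^X$ and its complement. Transport $s_1$ and $1-s_0$ to the first two parts. Both prescribe $1$ at $a^{qn}$ exactly if $pn\in X$. In the third part, let both players decide membership in $\{a^{qn}\mid pn\in X\}$. These choices are consistent, and they win.

Now consider any winning strategy. It prescribes $0$ on $\Sigma^+\setminus(a^q)^+$. Its restriction to the first part yields a strategy that wins all plays of $G_1$ of length divisible by $p$. Using $s_1$ at the other lengths, we obtain a winning strategy for $G_1$. Hence the decision at $a^{qn}$ is $1$ whenever $pn\in X$. By the same argument for the second part, it is $0$ whenever $pn\notin X$.
\end{proof}

\begin{theorem}\label{thm:hierarchy}
For every terminal alphabet $\Sigma$ and every $k\ge|\Sigma|$, some language over $\Sigma$ is characterised by a game with $k+1$ letters, but is not even covered by any game with $k$ letters.
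\end{theorem}

\begin{proof}
Suppose that every language characterised with $k+1$ letters is covered with $k$ letters. Since $|\Sigma|\le k$, there is an $N_0\ge1$ such that
\[
2k^{N+1}+|\Sigma|^N\le(k+1)^N\qquad\text{for all }N\ge N_0 .
\]
Let $K:=2(k+1)^{N_0}+|\Sigma|$, and take $X$ from Lemma~\ref{lem:diagonal}. Call $N$ \emph{good} if $a^{NX}$ is characterised with $k+1$ letters.

By Theorem~\ref{thm:main}, the language $a^X$ and its complement are characterised with some number $K'$ of letters. For large $N$ we have $2K'+|\Sigma|^N\le(k+1)^N$. Hence all large $N$ are good, by Lemma~\ref{lem:recode} with $p=1$ and $q=N$.

Next, suppose that $N+1$ is good and $N\ge N_0$. Then both $a^{(N+1)X}$ and its complement are characterised with $k+1$ letters. By our supposition, both are covered with $k$ letters. Lemma~\ref{lem:recode} with $p=N+1$ and $q=N$ shows that $N$ is good.

By descent, $N_0$ is good. A last application of the lemma, to $a^{N_0X}$ with $p=N_0$ and $q=1$, characterises $a^X$ with $K$ letters. This contradicts the choice of $X$.
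\end{proof}

\section{Games for context-sensitive languages and beyond}

We now drop the requirement of agreement. A game may have any number $m$ of players, each with an observation function and one decision $a^i\in\{0,1\}$. Each final state specifies a set of admissible profiles in $\{0,1\}^m$. Rules, Lemma~\ref{lem:rules}, and the notions of covering and characterising carry over directly. The \emph{traces} of a game are the restrictions of $s^1$ to $\Sigma^+$, for its winning strategies $s$. They determine which language is covered or characterised.

Let $\calB$ be a finite set of nonempty Boolean relations. A \emph{$\calB$-formula} is a possibly empty conjunction of atoms $B(x_1,\dots,x_r)$ with $B\in\calB$, where variables may repeat. A \emph{$\calB$-game} is one in which every admissibility condition is a $\calB$-formula in $a^1,\dots,a^m$. For instance, consensus games use equality and the two \emph{constants}, that is, the unary relations $\{0\}$ and $\{1\}$. We say that $\calB$ \emph{defines} a relation if the relation is described by an existentially quantified $\calB$-formula. Equality is not assumed to be available.

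\begin{lemma}\label{lem:define}
If $\calB$ defines every relation of $\calB'$, then for every $\calB'$-game there is a $\calB$-game with the same traces.
\end{lemma}

\begin{proof}
Write the condition of each rule as $\exists y_1\dots\exists y_e\,\psi$, with a $\calB$-formula $\psi$ and the same $e$ for all rules. Add $e$ players, who observe at each position the name of the rule and the letters of all original players. Use $\psi$ as the new condition, with their decisions in place of $y_1,\dots,y_e$. They can choose witnesses separately for each rule and tuple of observations. Thus a strategy of the original players extends to a winning one exactly if it was winning before. To meet the convention on terminal words, add a rule with the empty conjunction as its condition, in which all players observe the same arbitrary word of $\Sigma^+$.
\end{proof}

\subsection{Uniform constraint systems}

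A \emph{uniform $\calB$-system} consists of an alphabet $\Delta\supseteq\Sigma$ and, for each $B\in\calB$ of arity $r$, a set $C_B\subseteq(\Delta^r)^+$ in $\DSP$. A \emph{solution} is a function $s:\Delta^+\to\{0,1\}$ such that $(s(t_1),\dots,s(t_r))\in B$ for every $B$ and every tuple of words $t=(t_1,\dots,t_r)\in C_B$. Although the constraints of a game are regular, they can express any such system.

\begin{proposition}\label{prop:realise}
Suppose that $\calB$ contains equality, and let $m$ be the largest arity in $\calB$. For every uniform $\calB$-system, there is an $m$-player $\calB$-game whose traces are exactly the restrictions of the solutions to $\Sigma^+$.
\end{proposition}

\begin{proof}
For $B\in\calB$ of arity $r$, an arbitrary $t\in(\Delta^r)^+$, and $1\le j\le r$, let the \emph{port} $\langle t,B,j\rangle$ be the word $t$ with each letter tagged by $(B,j)$. Let $\Delta'$ be the disjoint union of $\Delta$ and the set of tagged letters. Define $f:\Delta'^+\to\Delta'^+$ by $f(\langle t,B,j\rangle):=t_j$ if $t\in C_B$, and let $f$ fix every other word. This function preserves length and is computable in linear space. Proposition~\ref{prop:tours} provides a set $U\supseteq\Delta'^+$ and a permutation $\sigma$. The game has the following rules.
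\begin{enumerate}[(a)]
\item For $(u,v)\in R_\sigma$, Player~1 observes $u$ and all others observe $v$. All decisions must be equal.
\item For $B\in\calB$ of arity $r$ and \emph{every} $t\in(\Delta^r)^+$, each Player~$j\le r$ observes $\langle t,B,j\rangle$, and the others observe $\langle t,B,1\rangle$. The condition is $B(a^1,\dots,a^r)$.
\end{enumerate}
The relations in (b) are synchronous because they do not refer to $C_B$.

Rule (a) says that all players use the same function $s$ on $U$, and that $s$ is constant on orbits. By Proposition~\ref{prop:tours}(iii), the possible restrictions of $s$ to $\Delta'^+$ are exactly the functions that are constant on the fibres of $f$. For $t\in C_B$, rule (b) therefore amounts to $(s(t_1),\dots,s(t_r))\in B$. For $t\notin C_B$, the $r$ ports form singleton fibres and occur in no other instance of (b). We can assign to them any tuple of the nonempty relation $B$. Hence a function on $\Delta^+$ extends to a winning strategy exactly if it is a solution.
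\end{proof}

\subsection{The classification}

A \emph{linear-space reduction} is a many-one reduction computed deterministically in linear work space, with a write-only output of length $2^{O(n)}$. By the usual padding argument, the languages that reduce in this way to members of $\cc{L}$, $\cc{NL}$, $\cc{P}$, and $\cc{NP}$ form, respectively, the classes
\[
\DSP,\quad \NSP,\quad \cc{E}=\cc{DTIME}(2^{O(n)}),\quad \cc{NE}=\cc{NTIME}(2^{O(n)}).
\]
We write $\XSP$ for the class obtained likewise from $\XL$. Recall that $\XL$ consists of the problems that reduce in logarithmic space to deciding whether an acyclic digraph has an odd number of paths between two given vertices.

We use that $\cc{L}^{\cc{NL}}=\cc{NL}$, by the Immerman--Szelepcs\'enyi theorem~\cite{Immerman88,Szelepcsenyi88}, and that $\XL^{\XL}=\XL$~\cite{HRV00}. In particular, $\NSP$ and $\XSP$ are closed under complement.

For a set $\calB$ that contains the constants, its \emph{type} is the number of the first line that applies in the following table.
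\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cll}
type & $\calB$ defines & class\\ \hline
1 & every Boolean relation & $\cc{NE}\cap\cc{coNE}$\\
2 & $(x\wedge y)\to z$, or its dual $z\to(x\vee y)$ & $\cc{E}$\\
3 & $x\oplus y=z$ & $\XSP$\\
4 & $x\to y$ & $\NSP$\\
5 & $x=y$ & $\DSP$\\
6 & none of the above & $\cc{REG}$
\end{tabular}
\end{center}

We need the following consequence of Post's classification~\cite{Post41}. The normal forms are given in~\cite{CKZ08} and the complexity bounds in~\cite{ABISV09}.

\begin{theorem}[\cite{Post41,CKZ08,ABISV09}]\label{thm:post}
According to the type of $\calB$, all its relations are conjunctions of constraints from a single one of the following families, and satisfiability of such conjunctions lies in the indicated class.
\begin{itemize}
\item Type 2, in $\cc{P}$: Horn clauses; or dual Horn clauses.
\item Type 3, in $\XL$: linear equations modulo two.
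\item Type 4, in $\cc{NL}$: clauses with at most two literals; or constants, implications, and positive clauses; or constants, implications, and negative clauses.
\item Type 5, in $\cc{L}$: linear equations modulo two with at most two variables each; or constants, equalities, and positive clauses; or constants, equalities, and negative clauses.
\end{itemize}
\end{theorem}

The remaining type also appears in~\cite{ABISV09}. We give a short proof of the form we need.

\begin{lemma}\label{lem:flat}
If $\calB$ has type~6, then either all its relations are conjunctions of constants and positive clauses, or all are conjunctions of constants and negative clauses.
\end{lemma}

\begin{proof}
Each relation is the conjunction of the minimal clauses that it implies. Take two literals of such a clause. Fix the other variables of the clause so that their literals are false, and quantify all variables except the chosen two. This defines a binary relation $P$ that omits the pair falsifying both literals. By minimality, $P$ contains the two pairs that satisfy exactly one of them.

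If the literals have opposite signs, then $P(x,y)\wedge P(y,x)$ defines equality. If one such relation arises from two positive literals and another from two negative literals, their intersection is $x\ne y$, and $\exists z\,(x\ne z\wedge z\ne y)$ defines equality. Both possibilities are excluded in type~6.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $\calB$ be a finite set of nonempty Boolean relations that contains the constants.
\begin{enumerate}[(i)]
\item The languages characterised by $\calB$-games are exactly those of the class listed for the type of $\calB$.
\item The languages covered by $\calB$-games form the same class for types 2--6, and the class $\cc{coNE}$ for type~1.
\item For types 2--6, every solvable $\calB$-game has a winning strategy whose components are characteristic functions of languages in the listed class.
\end{enumerate}
\end{theorem}

\begin{proof}
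\emph{Upper bounds.}
Fix a solvable $\calB$-game. Introduce a variable $x_{i,u}$ for the decision of Player~$i$ at observation $u$. Let $\Phi_n$ be the $\calB$-formula that collects the conditions of all plays of length $n$. It can be written out in space $O(n)$. A winning strategy is an independent choice of one solution of each $\Phi_n$. Thus, if the game covers $L$, we have
\[
w\in L\iff \Phi_{|w|}\wedge\neg x_{1,w}\text{ is unsatisfiable}.
\]
For types 2--5, Theorem~\ref{thm:post} and closure under complement place $L$ in the listed class. For type~1 we obtain $L\in\cc{coNE}$. If the game characterises $L$, then $w\in L$ is also equivalent to satisfiability of $\Phi_{|w|}\wedge x_{1,w}$, so $L\in\cc{NE}$.

For type~6, write the formulas $\Phi_n$ in the clause form of Lemma~\ref{lem:flat}, and name $x_{i,u}$ by the word $u$ tagged with $i$. The clauses of each shape then form a synchronous relation. Hence the sets $T$ and $F$ of variables that occur in positive and in negative unit clauses are regular. In the case of negative clauses, setting exactly $T$ to $1$ gives the least solution. In the case of positive clauses, setting exactly $F$ to $0$ gives the greatest solution. In the latter case, a variable $x$ is $1$ in all solutions exactly if some positive clause, possibly a unit, has all its variables in $F\cup\{x\}$. This is a first-order condition. In both cases any covered language is regular, and so is some winning strategy.

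\smallskip
\emph{Strategies.}
To prove (iii) for types 2--5, it suffices to select a solution of each satisfiable formula so that its bits can be decided in $\cc{P}$, $\XL$, $\cc{NL}$, or $\cc{L}$, respectively. Each family in Theorem~\ref{thm:post} falls under one of three cases.

For Horn or dual Horn constraints, take the least or the greatest solution. Each bit is determined by one satisfiability test within the family.

For linear equations, order the variables. Call a variable \emph{free} if some solution of the homogeneous system has its first nonzero entry there. By Gaussian elimination, exactly one solution of the given system vanishes on all free variables. One round of satisfiability tests finds the free variables, and a further test gives any desired bit. This computation is in $\XL^{\XL}=\XL$, and it is in $\cc{L}$ if each equation has at most two variables.

For clauses with at most two literals, let $\rho(\ell)$ be the set of literals reachable from $\ell$ in the implication graph, including $\ell$. Order these sets lexicographically by their characteristic vectors; this order extends inclusion. Satisfiability gives $\rho(\ell)\ne\rho(\neg\ell)$. Make $\ell$ true if $\rho(\ell)<\rho(\neg\ell)$. If $\ell$ is true and $\ell\to\ell'$ is an edge, then
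\[
\rho(\ell')\le\rho(\ell)<\rho(\neg\ell)\le\rho(\neg\ell'),
\]
so $\ell'$ is true. We have thus defined a solution whose bits are decidable in $\cc{L}^{\cc{NL}}=\cc{NL}$.

\smallskip
\emph{Lower bounds.}
A regular language is characterised by two rules, which prescribe $1$ on the language and $0$ on its complement. This settles type~6.

For the other types, let $L$ belong to the listed class. We compute from $w$, in linear space, a satisfiable formula $\varphi_w$ with a distinguished variable $x$ such that, in every solution, $x=1$ exactly if $w\in L$. The formulas use a fixed finite set $\calB'$ of relations defined by $\calB$, in which we include equality.

\emph{Type 5.} Decide whether $w\in L$, and output the atom $x=1$ or $x=0$.

\emph{Type 4.} Both $L$ and its complement reduce to directed reachability. We obtain disjoint digraphs $H$ and $H'$, with distinct vertices $p,q$ and $p',q'$, such that $q$ is reachable from $p$ exactly if $w\in L$, and $q'$ from $p'$ exactly if $w\notin L$. Read the edges as implications, and add $p=1$, $q=x$, $x=p'$, and $q'=0$. These force the correct value of $x$. For a solution, make true the vertices reachable from $p$ in $H$ and, if $w\in L$, also $x$ and the vertices reachable from $p'$ in $H'$.

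\emph{Type 3.} Reduce $w$ to an acyclic digraph in which the number of paths from $p$ to $q$ is odd exactly if $w\in L$. For each vertex $v$, write the equation $y_v=\epsilon_v\oplus\bigoplus_{u\to v}y_u$, where $\epsilon_p=1$ and $\epsilon_v=0$ for $v\neq p$. In the unique solution, $y_v$ is the parity of the number of paths from $p$ to $v$. Split the sums into ternary equations with auxiliary variables, and let $x:=y_q$.

\emph{Type 2.} Suppose that $\calB$ defines $(x\wedge y)\to z$. Reduce $w$ to a circuit of binary \textsc{nand} gates with given inputs, whose value is $1$ exactly if $w\in L$. For each gate or input $g$, take variables $g_0,g_1$ and the atom $(g_0\wedge g_1)\to o$, where $o$ is a variable fixed to $0$. For an input $g$ of value $\alpha$, add $g_\alpha=1$. For a gate $g$ with arguments $h,h'$, add $(h_\alpha\wedge h'_\gamma)\to g_{1-\alpha\gamma}$ for all $\alpha,\gamma\in\{0,1\}$. By induction along the circuit, there is a unique solution, in which $g_\alpha=1$ exactly if $g$ has value $\alpha$. Let $x:=g_1$ for the output gate $g$. In the dual case, apply this construction to the complement of $L$ and exchange $0$ and $1$.

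\emph{Type 1.} Compute 3-CNF formulas $\psi_w$ and $\psi'_w$, on disjoint variables, that are satisfiable exactly if $w\in L$ and $w\notin L$, respectively. Let $\varphi_w$ be $(\neg x\vee\psi_w)\wedge(x\vee\psi'_w)$, written in 4-CNF.

It remains to turn these formulas into a game. For $|w|=n$, rename the variable $x$ of $\varphi_w$ to $w$. Each other variable is identified by $w$ and an index of $O(n)$ bits, so it can be named by a word of length $n$ over a fixed, sufficiently large alphabet disjoint from $\Sigma$. The atoms of all $\varphi_w$ then form a uniform $\calB'$-system: to recognise an atom of length $n$, generate the formulas $\varphi_w$ for $w\in\Sigma^n$ one atom at a time. This system has solutions, and each of them restricts on $\Sigma^+$ to the characteristic function of $L$. By Proposition~\ref{prop:realise} and Lemma~\ref{lem:define}, some $\calB$-game characterises $L$.

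Finally, for type~1 and $L\in\cc{coNE}$, use $x\vee\psi'_w$ alone. The traces are then all functions that equal $1$ on $L$, so the game covers $L$.
\end{proof}

The assumption on constants excludes only trivial cases. If all relations of $\calB$ contain the all-zero tuple, or all contain the all-one tuple, then a constant strategy wins every $\calB$-game. If all are closed under negating every coordinate, then so is the set of winning strategies, and no language is characterised. Otherwise, the product of the relations contains no constant tuple, and it contains a tuple $t$ without containing its negation. Substituting $x$ for the coordinates where $t$ is $0$, and $y$ for the others, defines $\{(0,1)\}$. Hence $\calB$ defines the constants, and by Lemma~\ref{lem:define} we may add them.

In particular, we can identify a model for which the statement of~\cite{BB} holds unconditionally.

\begin{corollary}\label{cor:cs}
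Two-player games with arbitrary admissibility conditions in $\{0,1\}^2$ characterise, and cover, exactly the context-sensitive languages. To obtain all of them, it suffices to extend consensus games by final states with the condition $a^1\le a^2$.
\end{corollary}

\begin{proof}
The set of all nonempty unary and binary relations has type~4, which gives the upper bound. For the lower bound, the formulas constructed for type~4 use only constants, equality, and implication. Proposition~\ref{prop:realise} therefore yields a two-player game. In its rules for constants, both players observe the same word of $U$, where rule~(a) already forces agreement. So every condition other than $a^1\le a^2$ can be taken to be a consensus condition.
\end{proof}

\section{Conclusion}

Consensus games express exactly the languages, and the common-knowledge relations, that can be decided in deterministic linear space. Their power does not depend on large information sets, but it grows with every observation letter.

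Once disagreement is allowed, the complexity of winning is governed by the relations that the admissibility conditions define. By Theorem~\ref{thm:main} and Corollary~\ref{cor:cs}, the LBA problem asks precisely whether the one-sided condition $a^1\le a^2$ can always be eliminated in favour of consensus without changing the characterised language.

The proofs of Lemma~\ref{lem:define} and Proposition~\ref{prop:realise} apply to any finite set of decisions. What ties our classification to two decisions is its use of Post's lattice, and we leave open an equally exact classification for larger decision sets.

\end{document}
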